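\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{definition}[theorem]{\bf Definition}
\numberwithin{equation}{section}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\eps}{\epsilon}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sL}{\mathsf{L}}
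\newcommand{\sV}{\mathsf{V}}
\newcommand{\LV}{\mathcal{V}}
\newcommand{\LS}{\mathcal{S}}
\newcommand{\LM}{\mathcal{M}}
\newcommand{\LD}{\mathcal{D}}
\newcommand{\LU}{\mathcal{U}}
\newcommand{\hF}{{}_2\mathrm{F}_1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The law of the number of disjoint crossings in global 2-SLE for $\kappa\in(4,8)$\\ and an application to critical FK-Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a global 2-SLE$_\kappa$ $(\eta_1,\eta_2)$ in a topological rectangle, with $\kappa\in(4,8)$, and a CLE$_\kappa$ between the two curves. We derive the exact law of the maximal number of disjoint crossings, for every $\kappa$ and every rectangle. The answer is a contour integral of a Virasoro conformal block against an explicit function. Its first case is an exact formula for the probability of $\eta_1\cap\eta_2=\emptyset$. We also derive the law of the CLE$_\kappa$ graph distance between opposite sides, and its limit as $\kappa\downarrow4$. As an application, we obtain the limiting law of the maximal flow in critical FK-Ising model.
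\end{abstract}

\tableofcontents

\section{Introduction}
In 1992, Cardy~\cite{Car92} predicted the probability that critical percolation crosses a topological rectangle. Smirnov~\cite{Smi01} proved this prediction. Analogous formulas are now known for FK-Ising model~\cite{CS12}, and for Schramm-Loewner evolutions (SLE) and conformal loop ensembles (CLE) with general parameter~\cite{MW18,Cai26a}. They concern which parts of the boundary are connected. The next question is how many disjoint crossings there are; this number is the maximal flow through the rectangle. For Bernoulli percolation, color switching~\cite{ADA99} turns it into a question about crossing clusters, whose number was studied in~\cite{Aiz97,Car98}. The other random-cluster models have no color switching, and one has to count paths inside a single cluster. In an annulus, this kind of counting leads to the backbone exponent~\cite{NQSZ23,SXZ24} and the monochromatic three-arm exponent~\cite{Cai26b}.

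In a rectangle, Feng, Liu and Wu~\cite{FLW23} showed for FK-Ising model that two disjoint crossings correspond to the event that the two curves of a global 2-SLE avoid each other. For all $\kappa\in(4,8)$, they found the order of magnitude of the probability of this event in tall rectangles, and they left an explicit formula open. In this article, we derive that formula, and with it the whole law of the number of disjoint crossings, see Theorem~\ref{thm::main}. This gives sharp tail asymptotics (Corollary~\ref{cor::tail}), an explicit limit as $\kappa\downarrow4$ (Corollary~\ref{cor::four}), and the limiting law of the maximal flow in FK-Ising model (Proposition~\ref{prop::FK}).

\subsection{Disjoint crossings in global 2-SLE}
A quad $(\Omega;x_1,x_2,x_3,x_4)$ is a simply connected domain with locally connected boundary and four boundary points in counterclockwise order. We call $(x_1x_2)$, $(x_2x_3)$, $(x_3x_4)$, $(x_4x_1)$ its left, bottom, right and top sides. There is a unique $\tau>0$, the \emph{width}, for which the quad is conformally equivalent to the rectangle $(0,\tau)\times(0,\pi)$. We write
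\[
\qq=e^{-\tau},\qquad x=\vartheta_2(\qq)^4/\vartheta_3(\qq)^4,\qquad s=1-x,\qquad L=\pi^2/\tau .
\]
Here $s$ and $L$ are the cross-ratio and the extremal distance used in~\cite{FLW23}.

Suppose $\eta$ is a non-self-crossing curve from $x_2$ to $x_1$ which avoids $[x_3x_4]$. Let $\Omega^R$ be the component of $\Omega\setminus\eta$ adjacent to the right side. The arc of $\partial\Omega\setminus\eta$ containing the right side runs from a point $B$ on the bottom to a point $U$ on the top. We call $(\Omega^R;U,B,x_3,x_4)$ the \emph{remaining quad}.

Fix $\kappa\in(4,8)$. Global 2-$\SLE_\kappa$ is the unique law on pairs $(\eta_1,\eta_2)$, with $\eta_1$ from $x_2$ to $x_1$ avoiding $[x_3x_4]$ and $\eta_2$ from $x_3$ to $x_4$ avoiding $[x_1x_2]$, under which each curve is an $\SLE_\kappa$ in the domain left by the other one; see~\cite{Wu20}.

\begin{definition}\label{def::NM}
Fix $\kappa\in(4,8)$ and a quad.
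\begin{itemize}
\item Run an $\SLE_\kappa(\kappa-6)$ from $x_2$ to $x_1$, with force point next to $x_2$ on the left side. Stop if it hits the right side. Otherwise, repeat the procedure independently in the remaining quad. We denote by $M\ge0$ the number of curves which avoid the right side.
\item Sample a global 2-$\SLE_\kappa$ $(\eta_1,\eta_2)$. If $\eta_1\cap\eta_2\neq\emptyset$, set $N=1$. Otherwise, set $N=2+M$, with $M$ sampled in the quad lying between the two curves.
\end{itemize}
\end{definition}

The $\SLE_\kappa(\kappa-6)$ above traces the loops of a $\CLE_\kappa$ which touch the left side~\cite{She09}. Thus $M+1$ is the number of loops in a shortest chain of touching loops from the left side to the right side. The outer boundaries of the successive curves are the successive leftmost crossings from the bottom to the top. Proposition~\ref{prop::FK} confirms that $M$ and $N$ count disjoint crossings.

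\subsection{Exact formulas for $\kappa\in(4,8)$}
We use the parameters
\[
b=\frac{2}{\sqrt\kappa},\qquad Q=b+\frac1b,\qquad P_0=\frac12\Big(\frac1b-b\Big),\qquad h=\frac{6-\kappa}{2\kappa},\qquad \lambda=P^2-P_0^2 .
\]
We write $f(a\pm P)$ for the product $f(a+P)f(a-P)$, and $\Gamma_b$ for Barnes' double Gamma function. The following three functions are even in $P$, hence meromorphic in $\lambda$:
\begin{align}
\hat T(\lambda)&=K\,\frac{\sin\big(\pi b(P_0\pm P)\big)}{\sin\big(\pi (P_0\pm P)/b\big)},\qquad\text{where } K=-\frac{\kappa\sin(\pi\kappa/4)}{4\sin(4\pi/\kappa)}>0;\label{eqn::That}\\
\hat A(\lambda)&=\frac{\Gamma(b^2-bP_0\pm bP)}{\Gamma(b^2)\Gamma(2b^2-1)};\qquad\qquad
\rho(\lambda)=16^\lambda\,\frac{\Gamma\big((P_0\pm P)/b\big)\,\LU(P)}{b^2\,\Gamma(1/b^2)\,\LU(P_0)},\label{eqn::Arho}
\end{align}
where
\[
\LU(P)=\frac{\Gamma_b(Q\pm2P)}{\Gamma_b(Q/2\pm P)^2\,\Gamma_b(Q-P_0\pm P)\,\Gamma_b(P_0+1/b\pm P)} .
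\]
Let $F^{\Delta,\Delta'}_\lambda(\tau)=16^{-\lambda}x^\lambda(1+\lambda x/2+\cdots)$ be the four-point Virasoro block with central charge $1-24P_0^2$, internal weight $\lambda$, and external weights $\Delta$ at the two left corners and $\Delta'$ at the two right corners; see~\eqref{eqn::Zam}. Finally, set
\[
\mathcal Z(s)=s^{2/\kappa}\,\frac{\hF(4/\kappa,1-4/\kappa;8/\kappa;s)}{\hF(4/\kappa,1-4/\kappa;8/\kappa;1)} .
\]

\begin{theorem}\label{thm::main}
Fix $\kappa\in(4,8)$ and a quad of width $\tau$. We have
\begin{align}
\PP[N\ge k]&=\frac{1}{2\pi\ii\,\mathcal Z(s)}\int_{-1-\ii\infty}^{-1+\ii\infty}\rho(\lambda)\,\hat A(\lambda)^2\,\hat T(\lambda)^{k-2}\,F^{h,h}_\lambda(\tau)\,\ud\lambda,&&k\ge2;\label{eqn::N}\\
\PP[M\ge k]&=\frac{1}{2\pi\ii}\int_{-1-\ii\infty}^{-1+\ii\infty}\rho(\lambda)\,\hat T(\lambda)^{k}\,F^{0,0}_\lambda(\tau)\,\ud\lambda,&&k\ge1.\label{eqn::M}
\end{align}
The integrals converge absolutely. In particular, $\PP[\eta_1\cap\eta_2=\emptyset]$ is given by~\eqref{eqn::N} with $k=2$.
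\end{theorem}

For $\kappa=6$, we have $h=0$ and $\hat A=\hat T=\sqrt3/(2\cos\pi bP)$, as color switching suggests. For general $\kappa$, the factor $\hat T$ involves the two periods $b$ and $1/b$.

Aizenman~\cite{Aiz97} showed that $k$ crossing clusters in percolation have probability of order $e^{-ck^2}$. Theorem~\ref{thm::main} gives such a tail for disjoint crossings, with exact quadratic and linear terms.

\begin{corollary}\label{cor::tail}
Fix $\kappa\in(4,8)$ and a quad. As $k\to\infty$,
\[
\log\PP[N\ge k]=-\frac{\big((2k-3)(\kappa-4)+8\big)^2}{16\kappa}\,L+k\log K+O(\log k).
\]
\end{corollary}

As $\kappa\downarrow4$, the loops cease to touch and $M$ diverges. After rescaling, its law has an explicit limit.

\begin{corollary}\label{cor::four}
Fix a quad of width $\tau$ and $t>0$. Let $\mathsf G$ be Barnes' $G$-function. Then
\[
\lim_{\kappa\downarrow4}\PP\Big[\frac{\kappa-4}{2}M\ge t\Big]=\frac{-1}{2\pi\ii}\int_{-1-\ii\infty}^{-1+\ii\infty}16^{\lambda}\,\frac{\pi\cot\pi P}{P}\,\frac{\mathsf G(1\pm P)^4}{\mathsf G(1\pm2P)}\,e^{t(1-\pi P\cot\pi P)}\,F^{0,0}_\lambda(\tau)\,\ud\lambda,
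\]
where $\lambda=P^2$ and the block has central charge one.
\end{corollary}

Kammerer, Kavvadias, Miller and Tian~\cite{KKMT26} proved that the graph distance between $\CLE_\kappa$ loops, multiplied by a factor equivalent to $(\kappa-4)/2$, converges to a conformally invariant metric on $\CLE_4$. This metric goes back to~\cite{WW13} and to unpublished work of Sheffield, Watson and Wu. We expect that Corollary~\ref{cor::four} gives the law of the distance between opposite sides in this metric. We do not prove this identification, which requires their convergence for boundary arcs in place of loops.

\subsection{Application to random-cluster models}
We consider critical FK-Ising model, i.e.\ the random-cluster model with $q=2$, on discrete quads in $\delta\Z^2$. We refer to~\cite[Section~5]{FLW23} for the definitions.
\begin{itemize}
\item Suppose the bottom and top sides are wired and the other two sides are free. Let $N^\delta$ be the maximal number of edge-disjoint open paths from the bottom to the top.
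\item Suppose the whole boundary is wired. Let $M^\delta$ be the maximal number of edge-disjoint open paths from the bottom to the top which use no edge of the left and right sides.
\end{itemize}

\begin{proposition}\label{prop::FK}
Suppose the discrete quads converge to a quad in the close-Carath\'eodory sense. Then $\PP[N^\delta\ge k\mid N^\delta\ge1]$ converges to~\eqref{eqn::N} for $k\ge2$, and $\PP[M^\delta\ge k]$ converges to~\eqref{eqn::M} for $k\ge1$, with $\kappa=16/3$.
\end{proposition}

The limit of $\PP[N^\delta\ge1]$ is known~\cite{CS12}, so this determines the limiting law of $N^\delta$.

\begin{remark}
The proof uses $q=2$ only through the convergence of interfaces, in domains that converge in the Carath\'eodory sense. It applies to any $q\in[1,4)$ for which those inputs are available. Convergence of Dobrushin interfaces in Jordan domains was recently obtained for this range in~\cite{OAI26}. We do not extend it to rough domains here.
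\end{remark}

\paragraph*{Outline and strategy.}
Removing a curve from a quad defines an operator on functions of the width, and our probabilities are iterates of such operators. We diagonalize them by a Laplace transform in which conformal blocks replace exponentials.

Section~\ref{sec::pre} introduces the operators, and Section~\ref{sec::blocks} estimates the blocks. In Section~\ref{sec::transform}, we construct the transform and show by It\^o's formula that it diagonalizes two auxiliary operators. They come from one-dimensional diffusions of the type used in~\cite{LSW01}. The operator which removes one more disjoint crossing is not of this type, and we treat it in Section~\ref{sec::proof}. There, conformal welding of quantum disks~\cite{AHS23} provides measures that are eigenmeasures for all three operators, and a renewal argument identifies them with the kernel of our transform.

The eigenvalues are the moments computed by Ang, Holden and Sun~\cite{AHS24}, and $\rho$ comes from the formula of Remy and Zhu~\cite{RZ20}. The idea of recovering the dependence on a conformal modulus from quantum boundary lengths is due to Ang, Remy and Sun~\cite{ARS22} for the annulus; see also~\cite{SXZ24}. We prove Proposition~\ref{prop::FK} in Section~\ref{sec::FK}.

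\section{Preliminaries}\label{sec::pre}
Throughout, $c$ and $C$ are positive constants which may change from line to line.

\paragraph*{Special functions.}
The function $\Gamma_b=\Gamma_{1/b}$ has no zeros, its poles are the points $-jb-n/b$ with integers $j,n\ge0$, and $\Gamma_b(z+b)=\sqrt{2\pi}\,b^{bz-1/2}\Gamma_b(z)/\Gamma(bz)$. Barnes' expansion reads
\[
\log\Gamma_b(Q/2+z)=-\tfrac12z^2\log z+\tfrac34z^2+c_1\log z+c_2+O(1/z),\qquad|\arg z|\le 9\pi/10,
\]
locally uniformly in $b$. Together with Stirling's formula, it gives the following, as $P\to\infty$ with $|\arg(-\ii P)|\le\pi/3$:
\begin{equation}\label{eqn::asy}
\rho\sim C_1(-\ii P)^{a_1}e^{2\pi\ii P_0P},\qquad \hat A\sim C_2(-\ii P)^{a_2}e^{\pi\ii bP},\qquad \hat T=Ke^{4\pi\ii P_0P}\big(1+O(e^{-c|P|})\big).
\end{equation}
Here $C_1,C_2\ne0$ and $a_1,a_2\in\R$. In particular, the three functions decay like $e^{-c|\lambda|^{1/2}}$ along vertical lines in the $\lambda$-plane.

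\paragraph*{Removing a curve.}
Let $H(\Omega;y,y')$ be the boundary Poisson kernel, which is increasing in $\Omega$. For a random curve $\eta$ from $x_2$ to $x_1$, let $\tau^R\le\tau$ be the width of the remaining quad, with $\tau^R=0$ if $\eta$ hits $[x_3x_4]$. For $\Delta\in\R$, define
\begin{equation}\label{eqn::L}
\sL f(\tau)=\E\left[\one_{\{\tau^R>0\}}\Big(\frac{H(\Omega^R;x_3,x_4)}{H(\Omega;x_3,x_4)}\Big)^{\Delta}f(\tau^R)\right].
\end{equation}
We need the following three cases. We set $\gamma=2b=4/\sqrt\kappa$; the last column is explained below.
\[
\begin{array}{c|l|c|c}
\sL&\eta&\Delta&(W_1,W_2)\\\hline
\sA_\Delta&\SLE_\kappa&0\text{ or }h&(\gamma^2/2,\ \gamma^2-2)\\
\sB&\SLE_\kappa(\kappa-6),\text{ force point next to $x_2$ on the bottom side}&0&(\gamma^2/2,\ 2-\gamma^2/2)\\
\sT&\SLE_\kappa(\kappa-6),\text{ force point next to $x_2$ on the left side}&0&(4-\gamma^2,\ \gamma^2-2)
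\end{array}
\]
We also set $\sC=\sB\sA_0$.

In a global 2-$\SLE_\kappa$, the curve $\eta_1$ is an $\SLE_\kappa$ weighted by the factor in~\eqref{eqn::L} with $\Delta=h$, and the normalizing constant is $\sA_h1=\mathcal Z(s)$; see~\cite[Section~3 and Proposition~6.10]{Wu20}. Given $\eta_1$, the curve $\eta_2$ is an $\SLE_\kappa$ in the remaining quad. The width is invariant under reflection, so
\begin{equation}\label{eqn::iterates}
\PP[M\ge k]=\sT^k1(\tau),\qquad \PP[N\ge k]=\sA_h\sA_0\sT^{k-2}1(\tau)\,/\,\mathcal Z(s).
\end{equation}
These functions are continuous in $\tau$. Indeed, take $\Omega=\HH$, $x_2=0$, $x_1=\infty$, $x_3=1$, and vary $x_4$. For continuous $f$, the integrand in~\eqref{eqn::L} is almost surely continuous at any given $x_4$. For bounded $f$, it is dominated by a multiple of the integrand of $\sL1$, which is either bounded or has the continuous expectation $\mathcal Z$.

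By SLE duality and reversibility~\cite{MS16a,MS16b}, the right boundary of $\eta$ is an $\SLE_{\gamma^2}(W_1-2;W_2-2)$, with $(W_1,W_2)$ as in the table. In the above coordinates, let $\varphi:\Omega^R\to\HH$ be the conformal map sending $(B,1,U)$ to $(0,1,\infty)$. Letting $x_4\downarrow1$, we see that
\begin{equation}\label{eqn::step}
\tau-\tau^R\longrightarrow\log\varphi'(1)\quad\text{in law, as }\tau\to\infty .
\end{equation}
Let $m_A,m_B,m_T$ be the laws of $\log\varphi'(1)$ in the three cases. They are probability measures on $[0,\infty)$. By~\cite[Theorem~1.1]{AHS24}, for $\Re\lambda\le0$,
\[
\E[\varphi'(1)^\lambda]=\frac{\mathcal G(P)}{\mathcal G(P_0)},\qquad \mathcal G(P)=\frac{\Gamma_b(W_2/\gamma+P_0\pm P)}{\Gamma_b((W_1+W_2)/\gamma+P_0\pm P)} .
\]
We apply the shift relations of $\Gamma_b$, and the reflection formula for $\Gamma$ in the third case. This shows that $\int e^{\lambda t}m_A(\ud t)=\hat A(\lambda)$ and $\int e^{\lambda t}m_T(\ud t)=\hat T(\lambda)$, and that
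\[
\hat B(\lambda):=\int e^{\lambda t}m_B(\ud t)=\frac{\Gamma(3bP_0\pm bP)}{\Gamma(2-2b^2)\Gamma(1-b^2)} .
\]
The measure $m_C=m_A*m_B$ has transform $\hat C=\hat A\hat B=\mathrm{const}/(\cos2\pi bP+\cos3\pi b^2)$. In particular, $|\hat C(\lambda)|^{-1}\le Ce^{C|\lambda|^{1/2}}$.

\paragraph*{Four-point blocks.}
Place fields of weight $\Delta$ at $0,x$ and fields of weight $\Delta'$ at $1,\infty$. Let $\mathcal F_\lambda=x^{\lambda-2\Delta}(1+O(x))$ be the formal Virasoro block~\cite{BPZ84}, and set $F_\lambda^{\Delta,\Delta'}=16^{-\lambda}x^{2\Delta}\mathcal F_\lambda$. Up to the factor $16^{-\lambda}$, this is the block divided by the two-point functions of the two pairs. It is symmetric in $(\Delta,\Delta')$. Zamolodchikov's representation~\cite{Zam87} is the identity of formal series
\begin{equation}\label{eqn::Zam}
F^{\Delta,\Delta'}_\lambda=\qq^\lambda\,G(\tau)\Big(1+\sum_{n\ge1}R_n(\lambda)\qq^n\Big),\qquad G=\Big(\frac{x}{16\qq}\Big)^{-P_0^2}s^{-P_0^2-\Delta-\Delta'}\vartheta_3(\qq)^{-12P_0^2-8(\Delta+\Delta')} .
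\end{equation}
Each $R_n$ is polynomial in $\Delta,\Delta'$ and rational in $\lambda$. It vanishes at $\lambda=\infty$, and its poles lie in $[-P_0^2,\infty)$. Note that $P_0^2<1/8$, that $G=1+O(\qq)$, and that $e^{-C/\delta}\le G\le e^{C/\delta}$ for $\tau\ge\delta$, $\delta\le1$.

\paragraph*{Five-point blocks.}
Now give weights $\Delta_1,\Delta_2,\Delta_3,\Delta_4$, with $\Delta_3=\Delta_4$, to the corners $(y_1,\dots,y_4)=(0,x,1,\infty)$. Add a point $z\in(0,x)$ of weight $h$. For M\"obius covariant functions $Z$ of the five points, we consider the BPZ equation
\begin{equation}\label{eqn::BPZ}
\Big[\frac\kappa2\partial_z^2+\sum_{j}\Big(\frac{2}{y_j-z}\partial_{y_j}-\frac{2\Delta_j}{(y_j-z)^2}\Big)\Big]Z=0 .
\end{equation}
Let $\theta\in(0,\pi)$ be the position of $z$ on the side of the rectangle, with $\theta=0$ at $y_1$. We use the elliptic form of this equation from~\cite{FLNO09}. There is a factor $\mathfrak g(\theta,\tau)$, a product of powers of Jacobi theta functions of $\theta/2$ and of a function of $\tau$, such that~\eqref{eqn::BPZ} is equivalent to the following equation for $\psi=Z/\mathfrak g$:
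\begin{equation}\label{eqn::Heun}
b^2\partial_\tau\psi=\partial_\theta^2\psi-\LV\psi,\qquad \LV=\sum_{j=1}^4\Big(\alpha_j^2-\frac14\Big)\sum_{k\in\Z}\frac{1}{4\sin^2((\theta-\omega_j)/2+\ii k\tau)} .
\end{equation}
Here $\alpha_j=2b(\Delta_j+P_0^2)^{1/2}$ and $(\omega_1,\dots,\omega_4)=(0,\pi,\pi+\ii\tau,\ii\tau)$. The weights $0$ and $h$ correspond to $\alpha=1-b^2$ and $\alpha=2b^2-1$, both in $(0,1)$.

Let $\chi(y_1,z,y_2)$ solve the BPZ equation with weight $\lambda$ at infinity and no other point; this is a hypergeometric equation. The five-point block $Z_\chi$ is the formal solution of~\eqref{eqn::BPZ} obtained by summing over the Verma module of weight $\lambda$~\cite{BPZ84}. Its terms are combinations of products of the operators
\[
\mathcal L_n=\sum_{y\in\{y_1,z,y_2\}}\big(y^{n+1}\partial_y+(n+1)\Delta_y\,y^n\big)
\]
applied to $\chi$. The coefficients are the same as for the four-point block. We need two consequences.
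\begin{itemize}
\item[(F1)] Up to a constant, $Z_\chi/\mathfrak g=\qq^{P^2}\sum_{n\ge0}\psi_n(\theta)\qq^n$. Each $\psi_n$ is obtained from $\psi_0$ by a differential operator whose coefficients are rational in $e^{\ii\theta}$.
\item[(F2)] Each of the two Frobenius components of $Z_\chi$ at $z=y_1$ has as leading coefficient a four-point block, multiplied by the corresponding coefficient of $\chi$. The same holds at $z=y_2$.
\end{itemize}
For (F1), re-expand in $\qq$ at fixed $\theta$. For (F2), suppose $\chi=(z-y_1)^a(\chi_0+O(z-y_1))$. Then $\mathcal L_n\chi$ has the same form, with $\chi_0$ replaced by $\mathcal L_n\chi_0$, where the merged point has weight $\Delta_1+h+a$. The two possible merged weights correspond to $\alpha=\alpha_1\pm b^2$.

\section{Estimates on conformal blocks}\label{sec::blocks}
We need bounds on the series~\eqref{eqn::Zam} with explicit dependence on $\tau$ and $\lambda$. We derive them from~\eqref{eqn::Heun}.

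\begin{lemma}\label{lem::block}
The following holds uniformly for $\kappa\in[4,8]$ and bounded real $\Delta,\Delta'$.
\begin{itemize}
\item The series~\eqref{eqn::Zam} converges for all $\tau>0$, locally uniformly in $\lambda\notin[-P_0^2,\infty)$.
\item For $\delta\in(0,1]$, $|\Im P|\ge C\delta^{-4}$ and $n\ge1$, we have $|R_n(\lambda)|\le C\delta^{-4}|\Im P|^{-1}e^{n\delta}$.
\end{itemize}
\end{lemma}
\begin{proof}
Set $\nu=bP\notin\R$ and $\eps=\delta/3$. Let $\psi$ be the formal solution in (F1) with $\psi_0\sim e^{\ii\nu\theta}$ as $\Im\theta\to+\infty$. The first two steps hold for any bounded complex $\alpha_j$.

\emph{Step 1: a horizontal line.} Write $u=e^{\ii\theta}$ and $v=\qq/u$. Expanding each term in~\eqref{eqn::Heun}, we see that $\LV$ is a power series in $(u,v)$ with no monomial $u^nv^n$. Moreover, $\|\LV\|\le C\eps^{-2}$ for the algebra norm $\|\sum a_{jn}u^jv^n\|=\sum|a_{jn}|e^{-\eps(j+n)}$.

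By (F1), we have $\psi=\qq^{P^2}e^{\ii\nu\theta}a$, where $a=\sum a_{jn}u^jv^n$, $a_{00}=1$, and $j$ is bounded below for each $n$. Equation~\eqref{eqn::Heun} becomes
\[
D_{jn}a_{jn}=(\LV a)_{jn},\qquad D_{jn}=b^2n-(j-n)(2\nu+j-n).
\]
Note that $|D_{jn}|\ge2|j-n||\Im\nu|$ and $D_{nn}=b^2n$. Thus $D_{jn}$ vanishes only at $(0,0)$, and by induction $a$ is a power series. Also $|D_{jn}|\to\infty$ as $j+n\to\infty$. As $|D_{jn}|\ge2\|\LV\|$ outside a finite set, the truncations of $a$ have bounded norms, and $\|a\|<\infty$ locally uniformly in $\nu$.

Let $a'$ be the part of $a$ with $j\ne n$, and let $\tilde a=\sum(j-n)a_{jn}u^jv^n$. Since $\LV$ has no diagonal term,
\[
\|a'\|\le\|\tilde a\|\le\frac{\|\LV\|\,\|a\|}{2|\Im\nu|},\qquad\|a-1-a'\|\le b^{-2}\|\LV\|\,\|a'\| .
\]
Therefore,
\begin{equation}\label{eqn::line}
\|a-1\|+\|\tilde a\|\le C\eps^{-4}/|\Im\nu|\qquad\text{when }|\Im\nu|\ge C\eps^{-4}.
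\end{equation}

\emph{Step 2: transport in $\theta$.} Write $\LV=\sum_{j\ge0}\LV_j(\theta)\qq^j$. In the strip $|\Im\theta|\le\eps$, we have $|\LV_0|\le C\operatorname{dist}(\theta,\pi\Z)^{-2}$ and $\sum_{j\ge1}|\LV_j|e^{-2\eps j}\le C\eps^{-2}$. The coefficients satisfy
\begin{equation}\label{eqn::levels}
\psi_n''=(\LV_0-\nu^2-b^2n)\psi_n+\sum_{j=1}^n\LV_j\psi_{n-j}.
\end{equation}
Set $m=\max(|\nu|,C\eps^{-4})$ and $Y_n=(|\psi_n|^2+|\psi_n'/m|^2)^{1/2}$. Along a unit speed path in the strip,
\[
\frac{\ud Y_n}{\ud t}\le\Big(r+\frac{b^2n+|\LV_0|}{m}\Big)Y_n+\frac1m\sum_{j=1}^n|\LV_j|Y_{n-j}.
\]
Here one can always take $r=m$. On vertical segments with $m=|\nu|$ one can take $r=|\Re\nu|$, as is seen in the variables $\psi_n\pm\psi_n'/(\ii\nu)$.

Consider a path of bounded length, started at $\ii\eps$, on which $\int|\LV_0|\le Cm$. Apply Gr\"onwall's lemma to $Y_0$ and to $S(t)=\sum_{n\ge1}Y_ne^{-n(2\eps+b^2t/m)}$. At the end of the path, we obtain
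\begin{equation}\label{eqn::transport}
Y_0\le Ce^{\int r}\,Y_0(0),\qquad\sum_{n\ge1}Y_ne^{-3\eps n}\le Ce^{\int r}\Big(S(0)+\frac{Y_0(0)}{\eps^2m}\Big).
\end{equation}
The initial values are finite by Step 1. In the range of~\eqref{eqn::line}, they satisfy $Y_0(0)\le Ce^{-\eps\Re\nu}$ and $S(0)\le Ce^{-\eps\Re\nu}\eps^{-4}/|\Im\nu|$.

\emph{Step 3: the corner.} Choose the sign of $P$ so that $\Re\nu\ge0$. Take $\Delta_2=\Delta$, $\Delta_3=\Delta_4=\Delta'$ and $\alpha_1=\alpha_2+b^2$, so that one of the two merged weights at $\theta=0$ is $\Delta$. Assume first that $\alpha_1$ is at distance at least $c$ from $\Z$. By~\eqref{eqn::levels},
\[
\psi_n=\theta^{1/2+\alpha_1}A_n^+(\theta)+\theta^{1/2-\alpha_1}A_n^-(\theta),
\]
with $A_n^\pm$ even and holomorphic near $0$.

Apply~\eqref{eqn::transport} to the path which goes vertically from $\ii\eps$ to $\ii/m$ and then once around the circle $|\theta|=1/m$. In the range of~\eqref{eqn::line}, we have $\int r\le\eps\Re\nu+C$, so the exponential factors cancel. A half-turn multiplies the two components of $\psi_n$ by different constants, so each component is bounded on the circle by $C\sup|\psi_n|$. The maximum principle gives
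\[
|A_n^\pm(0)|\le C\,|\nu|^{1/2\pm\Re\alpha_1}\,\eps^{-4}|\Im\nu|^{-1}e^{3\eps n},\qquad n\ge1 .
\]
At level zero, the hypergeometric connection formula gives
\[
A_0^\pm(0)=\frac{C_\pm\,4^{-\nu}\,\Gamma(1+2\nu)}{\Gamma\big(\frac12+\nu+\frac{\alpha_2\mp\alpha_1}2\big)\Gamma\big(\frac12+\nu-\frac{\alpha_2\pm\alpha_1}2\big)},
\]
where the signs are chosen consistently and $C_\pm\neq0$ does not depend on $\nu$. By Stirling's formula, its modulus is comparable to $|\nu|^{1/2\pm\Re\alpha_1}$.

By (F2), for the appropriate sign, $F^{\Delta,\Delta'}_\lambda$ equals $\qq^\lambda\sum_n\qq^nA^\pm_n(0)/A^\pm_0(0)$ times a series independent of $\lambda$. Letting $\Im\nu\to\infty$ and comparing with~\eqref{eqn::Zam}, we see that this series is $G$. Thus $R_n=A_n^\pm(0)/A_0^\pm(0)$, and the second claim follows. For fixed $\nu\notin\R$, the same argument gives $|R_n|\le C(\nu,\delta)e^{n\delta}$ for every $\delta$, which is the first claim.

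Finally, $R_n$ is a polynomial in $\alpha_2$. If $\alpha_1$ is close to an integer, we apply the above to $\alpha_2$ on a small circle and use the maximum principle. For the first claim, we take the radius small compared with $|\Im\nu|$, so that $A_0^\pm(0)\ne0$ on the circle.
\end{proof}

Next, we construct the martingale observables for $\sA_\Delta$ and $\sB$. Put the fifth point $z$ on the left side, with $\theta=0$ at the bottom corner. Give weight $\Delta$ to the right corners, and set
\begin{equation}\label{eqn::cases}
(\Delta_1,\Delta_2,\hat L,m_L)=(0,h,\hat A,m_A)\text{ if }\sL=\sA_\Delta,\qquad(\Delta_1,\Delta_2,\hat L,m_L)=(h,0,\hat B,m_B)\text{ if }\sL=\sB .
\end{equation}
Let $y$ be the left corner that carries the weight $h$, and let $Z^*=H(\Omega;z,y)^hH(\Omega;x_3,x_4)^\Delta$.

\begin{lemma}\label{lem::five}
For $\lambda\notin[-P_0^2,\infty)$, there is a continuous function $\Phi_\lambda(\theta,\tau)$ on $[0,\pi]\times(0,\infty)$, holomorphic in $\lambda$, with the following properties.
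\begin{itemize}
\item It is a smooth function of $(\theta^2,\tau)$ for $\theta\in[0,\pi)$, and $Z^*\Phi_\lambda$ solves~\eqref{eqn::BPZ}.
\item $\Phi_\lambda(0,\tau)=F_\lambda^{\Delta_2,\Delta}(\tau)$ and $\Phi_\lambda(\pi,\tau)=F_\lambda^{\Delta_1,\Delta}(\tau)/\hat L(\lambda)$.
\item For $\tau$ in a compact set and $\Re\lambda\le-C$, we have $|\Phi_\lambda|\le Ce^{C|P|}|e^{-\lambda\tau}|$. Such a bound also holds for derivatives, locally on $\theta\in[0,\pi)$.
\end{itemize}
\end{lemma}
\begin{proof}
At both left corners, $Z^*$ has the smaller of the two Frobenius exponents. Let $\Phi_\lambda=Z_\chi/Z^*$, where $\chi$ has only the smaller exponent at $\theta=0$. We normalize it so that its leading term is
\[
\qq^\lambda\,\hF\big(bP_0+bP,\ bP_0-bP;\ 1-\alpha_1;\ \sin^2(\theta/2)\big).
\]
By Gauss's formula, this hypergeometric function equals $1/\hat L(\lambda)$ at $\theta=\pi$. The boundary values now follow from (F2).

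The corresponding $\psi_0$ is a combination of the two solutions with exponents $\pm\nu$ in the previous proof. Their Wronskian has modulus $2|\nu|$, so the coefficients are at most $Ce^{C|\nu|}$. We apply~\eqref{eqn::transport} with $r=m$ along $[1/m,\pi-1/m]$ and around the two corners. Inside the two small circles, we bound each Frobenius component by the maximum principle, as in Step 3. This gives the convergence of the series, the continuity, and the bound. The bounds on derivatives follow from Cauchy's formula.
\end{proof}

\section{A Laplace transform for quads}\label{sec::transform}
\subsection{Superpositions of blocks}
Let $\mathcal X$ be the space of locally square integrable functions on $(0,\infty)$ that vanish near $0$. We write
\[
\hat g(\lambda)=\int_0^\infty e^{\lambda\tau}g(\tau)\,\ud\tau,\qquad\|g\|_\Lambda=\|e^{-\Lambda\tau}g\|_{L^2}.
\]
Let $\LD\subset\mathcal X$ consist of the compactly supported functions of Gevrey order $15/14$. If $g\in\LD$ is supported in $[\delta,\infty)$, integration by parts gives
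\begin{equation}\label{eqn::Gevrey}
|\hat g(\lambda)|\le C\exp\big(\delta\Re\lambda-c|\lambda|^{14/15}\big)
\end{equation}
on every left half-plane.

Let $r_n$ be the exponential polynomial on $(0,\infty)$ with $\hat r_n=R_n$. For $\Delta,\Delta'\in\{0,h\}$ and $g\in\mathcal X$, define
\begin{equation}\label{eqn::V}
\sV_{\Delta,\Delta'}g(\tau)=G(\tau)\Big(g(\tau)+\sum_{n\ge1}e^{-n\tau}(r_n*g)(\tau)\Big).
\end{equation}
By Lemma~\ref{lem::block}, applied with $\delta/2$, we may choose $\Lambda(\delta)=C\delta^{-12}$ so that
\begin{equation}\label{eqn::small}
\sum_{n\ge1}ne^{-n\delta}\sup_{\Re\lambda\le-\Lambda(\delta)}|R_n(\lambda)|\le\frac14,\qquad\delta\in(0,1].
\end{equation}
Set $\Lambda_1=\Lambda(1)$ and $\Lambda_2=\Lambda_1+1$. If $\hat g$ is integrable on the line $\Re\lambda=-\Lambda$ with $\Lambda\ge\Lambda(\delta)$, then Laplace inversion gives
\begin{equation}\label{eqn::Vcontour}
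\sV_{\Delta,\Delta'}g(\tau)=\frac1{2\pi\ii}\int_{\Re\lambda=-\Lambda}\hat g(\lambda)F_\lambda^{\Delta,\Delta'}(\tau)\,\ud\lambda,\qquad\tau\ge\delta .
\end{equation}

\begin{lemma}\label{lem::V}
Each $\sV=\sV_{\Delta,\Delta'}$ is a bijection of $\mathcal X$. On functions supported in $[\delta,\infty)$, both $\sV$ and $\sV^{-1}$ preserve this support condition and are continuous for $L^2_{\mathrm{loc}}$, for $H^1_{\mathrm{loc}}$ and for $\|\cdot\|_{\Lambda_1}$. If $f$ is bounded and supported in $[\delta,\infty)$, with $\delta\le1$, then
\begin{equation}\label{eqn::Vinv}
\|\sV^{-1}f\|_{\Lambda_1}\le\exp(C\delta^{-12})\|f\|_\infty .
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathsf Kg$ be the sum in~\eqref{eqn::V}. It is causal: its value at $\tau$ only depends on $g$ on $(0,\tau]$. By~\eqref{eqn::small} and Plancherel's theorem,
\[
\|\one_{[\delta,\infty)}\mathsf Kg\|_\Lambda\le\tfrac14\|g\|_\Lambda\qquad\text{for }\Lambda\ge\Lambda(\delta).
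\]
Thanks to the factor $n$ in~\eqref{eqn::small}, the operator $\mathsf K$ is also a contraction for $\|g\|_\Lambda+\|g'\|_\Lambda$ on functions supported in $[\delta,\infty)$. The Neumann series and causality give the bijectivity and the local statements.

Now let $g=\sV^{-1}f$, so that $g=f/G-\mathsf Kg$. On $[\delta,1]$, we use the weight $\Lambda(\delta)$ and get $\|g\one_{[\delta,1]}\|_{L^2}\le e^{\Lambda(\delta)+C/\delta}\|f\|_\infty$. On $[1,t]$, we use the weight $\Lambda_1$ and get
\[
\|g\one_{[1,t]}\|_{\Lambda_1}\le C\|f\|_{\Lambda_1}+\tfrac14\|g\one_{[\delta,t]}\|_{\Lambda_1}.
\]
Letting $t\to\infty$ gives~\eqref{eqn::Vinv}. The same splitting gives the continuity for $\|\cdot\|_{\Lambda_1}$.
\end{proof}

\begin{lemma}\label{lem::intertwine}
In the cases~\eqref{eqn::cases}, for every bounded measurable $f$ that vanishes near $0$, we have
\begin{equation}\label{eqn::intertwine}
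\sL f=\sV_{\Delta_2,\Delta}\big(m_L*\sV_{\Delta_1,\Delta}^{-1}f\big)\qquad\text{almost everywhere.}
\end{equation}
This also holds for $f=\sV_{\Delta_1,\Delta}g$ with $g\in\LD$.
\end{lemma}
\begin{proof}
First take $f=\sV_{\Delta_1,\Delta}g$, with $g\in\LD$ supported in $[\delta,\infty)$. For $\tau\ge\delta/2$ and $\Lambda$ large, set
\[
\Phi(\theta,\tau)=\frac1{2\pi\ii}\int_{\Re\lambda=-\Lambda}\hat L(\lambda)\,\hat g(\lambda)\,\Phi_\lambda(\theta,\tau)\,\ud\lambda .
\]
By Lemma~\ref{lem::five} and~\eqref{eqn::Gevrey}, this function has the regularity of $\Phi_\lambda$, and $Z^*\Phi$ solves~\eqref{eqn::BPZ}. Its boundary values are $\Phi(0,\cdot)=\sV_{\Delta_2,\Delta}(m_L*g)$ and $\Phi(\pi,\cdot)=f$. Letting $\Lambda\to\infty$ shows that $\Phi=0$ for $\tau<\delta$.

Run the curve $\eta$ in $\HH$ from $x_2=0$ to $x_1=\infty$. At time $t$, consider the complement $\Omega_t$ of the hull. Its corners are $x_1$, the rightmost point of the hull on the bottom side, $x_3$ and $x_4$. Let $\tau_t$ be its width, and let $\theta_t$ be the position of the tip on its left side. We claim that
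\[
\Big(\frac{H(\Omega_t;x_3,x_4)}{H(\Omega;x_3,x_4)}\Big)^\Delta\Phi(\theta_t,\tau_t)
\]
is a local martingale. The drift vanishes when $\theta_t>0$, by~\eqref{eqn::BPZ} and because $H(\Omega;z,y)^h$ is the partition function of $\eta$. The distance between the driving function and the image of the bottom corner is a multiple of a Bessel process, of dimension $1+4/\kappa$ for $\sA_\Delta$ and $3-8/\kappa$ for $\sB$. Both dimensions exceed one, and $\Phi$ is smooth in this distance up to zero. Hence It\^o's formula has no additional term at $\theta_t=0$.

Stop when $\eta$ hits the top side or when $\tau_t=\delta/2$. One of the two happens before $\eta$ hits $[x_3x_4]$. Until then, the hull stays outside a deterministic neighborhood of $[x_3x_4]$, since otherwise the width would be small. By monotonicity of the Poisson kernel, the local martingale is bounded.

If $\eta$ first hits the top, then $(\theta_t,\tau_t)\to(\pi,\tau^R)$ and the Poisson kernel converges to that of $\Omega^R$. Otherwise, both $\Phi(\theta_t,\tau_t)$ and $f(\tau^R)$ vanish. Optional stopping gives $\Phi(0,\tau)=\sL f(\tau)$, which is~\eqref{eqn::intertwine}.

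For $f\in C_c^\infty(0,\infty)$, approximate $\sV^{-1}_{\Delta_1,\Delta}f$ in $H^1_{\mathrm{loc}}$ by elements of $\LD$, and use Lemma~\ref{lem::V}. The general case follows by a monotone class argument. Indeed, on functions supported in $[\delta,\infty)$, both sides of~\eqref{eqn::intertwine} are continuous from bounded pointwise convergence to $L^2_{\mathrm{loc}}$.
\end{proof}

For bounded $f$ vanishing near $0$, we define the transform
\[
\LS f(\lambda)=\widehat{\sV_{0,0}^{-1}f}(\lambda),\qquad\Re\lambda\le-\Lambda_2 .
\]
Applying Lemma~\ref{lem::intertwine} to $\sA_0$ and then to $\sB$, we obtain
\begin{equation}\label{eqn::SC}
\LS(\sC f)=\hat C\,\LS f .
\end{equation}

\subsection{Narrow quads}
We need the transform of functions which do not vanish near $0$, such as the constant function. The bound~\eqref{eqn::Vinv} blows up in that case. We compensate for this by using~\eqref{eqn::SC} and the fact that a narrow quad rarely survives many steps.

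\begin{lemma}\label{lem::Gauss}
For $\tau\le\delta\le1$ and $j\ge1$, we have $\sC^j1(\tau)\le C^je^{-cj^2/\delta}$.
\end{lemma}
\begin{proof}
We first show that, for an $\SLE_\kappa$ in a quad of width $\tau\le1$ and for all $\eps>0$,
\begin{equation}\label{eqn::onestep}
\PP[\tau^R>0,\ \tau-\tau^R\le\eps]\le Ce^{-c/\eps}.
\end{equation}
The boundary hitting formula for $\SLE_\kappa$ (see~\cite{RS05}) gives $\PP[\tau^R>0]\le Cs^{8/\kappa-1}\le Ce^{-c/\tau}$. This proves~\eqref{eqn::onestep} when $\eps\ge c_0\tau$, for any fixed $c_0$.

Suppose $\eps<c_0\tau$, and parameterize the curve by the decrease of the width. For $\Delta=0$, the function $Z^*$ solves~\eqref{eqn::BPZ}. By~\eqref{eqn::Heun}, the process $\theta_t$ then has generator $b^{-2}(\partial_\theta^2+2(\partial_\theta\log\psi^*)\partial_\theta)$ inside $(0,\pi)$, where $\psi^*=Z^*/\mathfrak g$. As a function of $\theta$, $\psi^*$ is a product of powers of theta functions. By Jacobi's transformation, the drift is at most $C/\tau$ for $\theta\in[\pi/3,2\pi/3]$ and widths in $[\tau/2,\tau]$.

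On the event in~\eqref{eqn::onestep}, the process $\theta_t$ crosses this interval before time $\eps$. For small $c_0$, the drift contributes at most $\pi/6$ to the crossing. The Brownian part contributes the rest with probability at most $Ce^{-c/\eps}$. This proves~\eqref{eqn::onestep}.

If the quad survives $j$ steps of $\sC$, then at least $j/2$ of the $j$ steps of $\sA_0$ decrease the width by at most $2\delta/j$. By~\eqref{eqn::onestep} and the Markov property, this has probability at most $2^jC^je^{-cj^2/\delta}$.
\end{proof}

\begin{lemma}\label{lem::S}
Let $f$ be bounded and measurable on $(0,\infty)$, and set $f_\eps=f\one_{(\eps,\infty)}$. For $\Re\lambda\le-\Lambda_2$, the limit $\LS f(\lambda):=\lim_{\eps\to0}\LS f_\eps(\lambda)$ exists, and
\[
\sup_{\eps>0}|\LS f_\eps(\lambda)|\le\exp(C|\lambda|^{12/13})\,\|f\|_\infty .
\]
In particular, $\LS f$ is holomorphic for $\Re\lambda<-\Lambda_2$.
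\end{lemma}
\begin{proof}
Fix $\lambda$ and set $\delta=|\lambda|^{-1/13}$. Let $\sC_\delta f=\sC(f\one_{(0,\delta]})$. By~\eqref{eqn::SC},
\[
\LS f_\eps=\LS(\one_{(\delta,\infty)}f_\eps)+\hat C^{-1}\LS(\sC_\delta f_\eps).
\]
We iterate this identity. Lemma~\ref{lem::Gauss} gives $\|\sC_\delta^jf_\eps\|_\infty\le C^je^{-c(j-1)^2/\delta}\|f\|_\infty$, and all these functions are supported in $[\eps,\infty)$. By~\eqref{eqn::Vinv}, the remainder tends to zero, and
\[
\LS f_\eps(\lambda)=\sum_{j\ge0}\hat C(\lambda)^{-j}\,\LS\big(\one_{(\delta,\infty)}\sC_\delta^jf_\eps\big)(\lambda).
\]
Using~\eqref{eqn::Vinv} again, we bound the series termwise by
\[
e^{C\delta^{-12}}\|f\|_\infty\sum_{j\ge0}C^je^{Cj|\lambda|^{1/2}-c(j-1)_+^2/\delta}\le\exp\big(C\delta^{-12}+C\delta|\lambda|+C|\lambda|^{1/2}\big)\|f\|_\infty .
\]
This is the claimed bound. Each term converges as $\eps\to0$ by dominated convergence, and hence so does the sum.
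\end{proof}

\section{Proof of Theorem~\ref{thm::main} and Corollaries~\ref{cor::tail}--\ref{cor::four}}\label{sec::proof}
\subsection{Eigenmeasures from quantum disks}
Let $\LM(W)$ be the law of the two-pointed $\gamma$-quantum disk of weight $W$. We use the following facts from~\cite{AHS23,AHS24}.
\begin{itemize}
\item[(Q1)] Suppose $W_1+W_2>\gamma^2/2$. Cut a sample from $\LM(W_1+W_2)$ along an independent $\SLE_{\gamma^2}(W_1-2;W_2-2)$. Up to a constant, the two pieces have law $\int_0^\infty\LM(W_1;\cdot,t)\times\LM(W_2;t,\cdot)\,\ud t$, where $t$ is the length of the interface~\cite[Theorem~2.2]{AHS23}.
\item[(Q2)] For $W<\gamma^2/2$, a sample from $\LM(W)$ is a Poissonian chain of beads of weight $\gamma^2-W$. Marking a bead decomposes it as a constant times $\LM(W)\times\LM(\gamma^2-W)\times\LM(W)$. The law of its left boundary length is $Ca^{-2W/\gamma^2}\ud a$.
\item[(Q3)] For the weights $W_1$ in our table, the joint density of the two boundary lengths under $\LM(W_1)$ is homogeneous of degree $-1-2W_1/\gamma^2$. Under $\LM(2)$, it is $C(\ell+\ell')^{-1-4/\gamma^2}$.
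\item[(Q4)] For $W>\gamma^2/2$, let $\LM_{\bullet\bullet}(W)$ be obtained from $\LM(W)$ by integrating two ordered points on the right arc against quantum length. Embed $\LM_{\bullet\bullet}(2)$ in $\HH$, with the new points at $0,x$ and the old points at $1,\infty$. Its law is a constant times the Liouville field with $\gamma$-insertions at $0,x,1,\infty$, integrated against $\ud x$ on $(0,1)$; see~\cite[Section~2]{AHS24}.
\end{itemize}
A sample from $\LM_{\bullet\bullet}(W)$ is a quad whose right side is the arc between the two new points. We denote by $\ell$ and $r$ the quantum lengths of its left and right sides.

\begin{lemma}\label{lem::mu}
There is a constant $C_*\neq0$ with the following property. For every real $\lambda<-1$, there is a finite complex measure $\mu_\lambda$ on $(0,\infty)$ such that:
\begin{itemize}
\item it has a locally bounded density, which is equivalent to $e^{\lambda\tau}$ as $\tau\to\infty$;
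\item $\mu_\lambda(1)=C_*\rho(\lambda)$;
\item $\mu_\lambda(\sT f)=\hat T(\lambda)\mu_\lambda(f)$ and $\mu_\lambda(\sC f)=\hat C(\lambda)\mu_\lambda(f)$ for all bounded measurable $f$.
\end{itemize}
\end{lemma}
\begin{proof}
Here $P$ is purely imaginary. Set $p_1=(P_0-P)/b-1$ and $p_2=(P_0+P)/b-1$. Then $p_1+p_2=b^{-2}-3$ and $\Re p_i\in(-1,0)$. Define
\[
\tilde\mu(f)=\frac{\LM_{\bullet\bullet}(2)\big[\ell^{p_1}\one_{\{1\le r\le2\}}f(\tau)\big]}{\int_1^2r^{-p_2-1}\,\ud r}.
\]
We will take $\mu_\lambda$ to be a multiple of $\tilde\mu$. In this proof, $C$ does not depend on $\lambda$.

\emph{Total mass.} By (Q3), integrating over the lengths of the top and the bottom, the law of $(\ell,r)$ is $C(\ell+r)^{1-1/b^2}\ud\ell\,\ud r$. Thus $\tilde\mu$ is finite, and a Beta integral gives
\begin{equation}\label{eqn::mass}
\tilde\mu(1)=C\,\Gamma(p_1+1)\Gamma(p_2+1)=C\,\Gamma\big((P_0\pm P)/b\big).
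\end{equation}

\emph{Density.} We use (Q4) and integrate out the additive constant of the field. This gives
\[
\tilde\mu(\ud x)=C(x(1-x))^{-2b^2}\,\E[\ell_0^{p_1}r_0^{p_2}]\,\ud x,
\]
where $\ell_0$ and $r_0$ are the chaos masses of $(1,\infty)$ and $(0,x)$, with the insertions. Map these two intervals to $(0,1)$ by $y\mapsto1/y$ and $y\mapsto y/x$. Separate the average of the field on the semicircle of radius $x$; it is an independent Gaussian variable of variance $-2\log x$. This produces the factor $x^{p_2(1-4b^2)-b^2p_2(p_2-1)}$, and the exponent plus $-2b^2$ equals $-\lambda-1$. Hence
\[
\tilde\mu(\ud x)=Cx^{-\lambda-1}(1-x)^{-2b^2}\,\E[X_1^{p_1}X_2^{p_2}]\,\ud x,\qquad X_i=\int_0^1\big(y(1-y)(1-xy)\big)^{-2b^2}:\!e^{b\phi_i(y)}\!:\ud y .
\]
Each Gaussian field $\phi_i$ has covariance $-2\log|y-y'|$, and their cross-covariance is $-2\log(1-xyy')$.

As $x\to0$, the pair $(X_1,X_2)$ converges in law to two independent copies of the integral $X$ with $x=0$. Each $X_i$ stochastically dominates $X$, which has negative moments of all orders. Therefore the expectation is bounded in $x$, and it converges to $\E[X^{p_1}]\E[X^{p_2}]$. The formula of Remy and Zhu~\cite[Theorem~1.1]{RZ20}, with both endpoint exponents equal to $-2b^2$, reads
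\[
\E[X^{p_2}]=C\Big(\frac{2\pi b^{-b^2}}{\Gamma(1-b^2)}\Big)^{p_2}\,\frac{\Gamma_b(Q/2-P)^2\,\Gamma_b(Q-P_0-P)\,\Gamma_b(P_0+1/b-P)}{\Gamma_b(Q-2P)} .
\]
It extends to complex $p_2$ by analyticity, and for $p_1$ we replace $P$ by $-P$. Thus $\E[X^{p_1}]\E[X^{p_2}]=C/\LU(P)$. Since $x\sim16e^{-\tau}$, the density of $\tilde\mu$ in $\tau$ is equivalent to $C16^{-\lambda}e^{\lambda\tau}/\LU(P)$. We define $\mu_\lambda$ by dividing by this nonzero prefactor. With~\eqref{eqn::mass}, this gives the first two properties.

\emph{Eigenvalue relations.} Consider one of $\sA_0,\sB,\sT$. Cut a sample from $\LM_{\bullet\bullet}(W_1+W_2)$ along the right boundary of an independent curve. In each case $W_2<\gamma^2/2$. The event $\tau^R>0$ means that the two new points lie on the same bead, and this bead is the remaining quad. By (Q1) and (Q2), it is described by $\LM_{\bullet\bullet}(\gamma^2-W_2)$, and its right length $r$ is unchanged.

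Let $\ell'$ be the left length of the bead, and weight the original disk by $\ell^p$. By (Q3), integrating out the disk of weight $W_1$ gives a multiple of $t^{p-2W_1/\gamma^2}$. Here $t=a+\ell'+a'$, where $a$ and $a'$ are the left lengths of the two chains on either side of the bead. Integrating against $(aa')^{-2W_2/\gamma^2}\ud a\,\ud a'$ gives a multiple of $(\ell')^{p'}$, with
\[
p'=p+2-(2W_1+4W_2)/\gamma^2 .
\]
The operator $\sT$ takes weight $2$ to weight $2$, with $p'=p$. The operator $\sB$ takes weight $2$ to weight $3\gamma^2/2-2$, with $p'=p+3-8/\gamma^2$. The operator $\sA_0$ takes this weight back to $2$, with $p'=p-3+8/\gamma^2$.

For $p=\Re p_1$, all these integrals are finite, since the initial measure is finite and the operators are sub-Markovian. So the computation is also valid for $p=p_1$. It shows that $\mu_\lambda\sT$ and $\mu_\lambda\sC$ are multiples of $\mu_\lambda$.

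To find the multiples, take a nonzero continuous $g\ge0$ with compact support, and set $g_t=g(\cdot-t)$. As $t\to\infty$, we have $e^{-\lambda t}\mu_\lambda(g_t)\to\hat g(\lambda)$. By~\eqref{eqn::step} and dominated convergence, $e^{-\lambda t}\mu_\lambda(\sT g_t)\to\hat T(\lambda)\hat g(\lambda)$. The same argument applies to $\sC$.
\end{proof}

Now we identify these measures with the kernel of the transform of Section~\ref{sec::transform}.

\begin{lemma}\label{lem::identify}
For real $\lambda<-\Lambda_2$ and bounded measurable $f$, we have $\LS f(\lambda)=\mu_\lambda(f)$.
\end{lemma}
\begin{proof}
Write $\sV=\sV_{0,0}$ and $I(g)=\mu_\lambda(\sV g)$. By Lemma~\ref{lem::V}, the functional $I$ is continuous for $\|\cdot\|_{\Lambda_1}$ on functions supported in $[\delta,\infty)$. Fix $g\in\LD$, and set $g_t=g(\cdot-t)$ and $J(t)=e^{-\lambda t}I(g_t)$ for $t\ge0$.

By~\eqref{eqn::small}, we have $\|\sV g_t-g_t\|_{\Lambda_1}=O(e^{-t})\|g_t\|_{\Lambda_1}$. Hence $J$ is bounded, and $J(t)\to\hat g(\lambda)$ as $t\to\infty$.

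By~\eqref{eqn::Vcontour}, the function $\sV g_t$ is continuous and $O(e^{\Lambda_1\tau})$. Since the operators do not increase the width, Lemma~\ref{lem::intertwine} and the relation for $\sC$ in Lemma~\ref{lem::mu} extend to such functions by truncation. Thus $I(m_C*g_t)=\mu_\lambda(\sC\sV g_t)=\hat C(\lambda)I(g_t)$, that is,
\[
J(t)=\int_0^\infty J(t+t')\,\frac{e^{\lambda t'}m_C(\ud t')}{\hat C(\lambda)} .
\]
So $J$ is a bounded harmonic function for a random walk that increases to infinity, and it equals its limit. This gives $I(g)=\hat g(\lambda)$ for $g\in\LD$.

By density, the same holds for $g=\sV^{-1}f_\eps$, so that $\mu_\lambda(f_\eps)=\LS f_\eps(\lambda)$. We conclude by letting $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm::main}}
\begin{proof}[Proof of Theorem~\ref{thm::main}]
By Lemmas~\ref{lem::mu} and~\ref{lem::identify}, for every $j\ge0$,
\begin{equation}\label{eqn::transform}
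\LS(\sT^j1)(\lambda)=C_*\,\rho(\lambda)\,\hat T(\lambda)^j .
\end{equation}
This holds for real $\lambda<-\Lambda_2$, and then on the half-plane $\Re\lambda<-\Lambda_2$ by Lemma~\ref{lem::S}.

We now invert the transform. Let $f=\sT^{k-2}1$ and $g_\eps=m_A*m_A*\sV_{0,0}^{-1}f_\eps$. Apply Lemma~\ref{lem::intertwine} to $\sA_0$ and then to $\sA_h$, and recall that $\sV_{h,0}=\sV_{0,h}$. We get
\[
\sA_h\sA_0f_\eps=\sV_{h,h}\,g_\eps,\qquad\hat g_\eps=\hat A^2\,\LS f_\eps .
\]
Fix $w\in\LD$ supported in $[\delta,\infty)$, and $\Lambda>\max(\Lambda(\delta),\Lambda_2)$. By~\eqref{eqn::V} and Plancherel's theorem,
\begin{equation}\label{eqn::weak}
\int\frac wG\,\sA_h\sA_0f_\eps\,\ud\tau=\frac1{2\pi\ii}\int_{\Re\lambda=-\Lambda}\hat A(\lambda)^2\,\LS f_\eps(\lambda)\Big[\int\frac wG\,F_\lambda^{h,h}\,\ud\tau\Big]\ud\lambda .
\end{equation}
The bracket equals $\hat w(-\lambda)+\sum_nR_n(\lambda)\hat w(-\lambda-n)$. By~\eqref{eqn::Gevrey} and~\eqref{eqn::small}, it is at most $Ce^{-c|\lambda|^{14/15}}$. As $14/15>12/13$, Lemma~\ref{lem::S} allows us to let $\eps\to0$ on the right side of~\eqref{eqn::weak}. On the left side, we use $0\le\sA_h\sA_0f_\eps\le\mathcal Z$ and dominated convergence.

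By~\eqref{eqn::asy} and~\eqref{eqn::transform}, the limit $\hat A^2\LS f$ is integrable on the line, so we may exchange the two integrals. Since $w$ is arbitrary and both sides are continuous in $\tau$, we obtain
\[
\sA_h\sA_0\sT^{k-2}1(\tau)=\frac{C_*}{2\pi\ii}\int_{\Re\lambda=-\Lambda}\rho\,\hat A^2\,\hat T^{k-2}F^{h,h}_\lambda(\tau)\,\ud\lambda,\qquad\tau>\delta .
\]
The integrand is holomorphic for $\Re\lambda<-P_0^2$. By Lemma~\ref{lem::block} and~\eqref{eqn::asy}, we may move the line to $\Re\lambda=-1$, and the integral converges absolutely. The same argument, without the two operators $\sA$, applies to $\sT^k1$. In view of~\eqref{eqn::iterates}, this proves~\eqref{eqn::N} and~\eqref{eqn::M} up to the common factor $C_*$.

It remains to show that $C_*=1$. Take $k=1$ in~\eqref{eqn::M} and let $\tau\to\infty$. The left side tends to $1$. On the right side, use the line $\Re\lambda=-1/2$, on which $F_\lambda^{0,0}=\qq^\lambda(1+O(\qq))$ uniformly. The error term contributes $O(\qq^{1/2})$. In the main term, move the line slightly to the right of $0$. The only pole crossed is $\lambda=0$, where $\hat T=1$ and $\rho\sim-1/\lambda$ by~\eqref{eqn::Arho}. So the right side of~\eqref{eqn::M} tends to $1$, and $C_*=1$.
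\end{proof}

\subsection{Proof of Corollaries~\ref{cor::tail} and~\ref{cor::four}}
\begin{proof}[Proof of Corollary~\ref{cor::tail}]
Set $P_k=(2k-3)P_0+b$ and $y=\pi P_k/\tau$. Move the line in~\eqref{eqn::N} to $P^2=-y^2+\ii t$, $t\in\R$, on which $\Im P\ge y\ge ck$. By~\eqref{eqn::asy} and Lemma~\ref{lem::block}, the integrand is
\[
C'K^k(-\ii P)^{a}\exp\big(-\tau P^2+2\pi\ii P_kP\big)(1+o(1)),
\]
uniformly in $t$, where $C'\ne0$ and $a$ do not depend on $k$. For $|t|\le y^2/2$, the exponent equals $-\tau y^2-\tau t^2/(4y^2)+O(|t|^3/y^4)$. For all $t$, its real part is at most $-\tau y^2-c\min(t^2/y^2,\,y|t|^{1/2})$. Laplace's method gives $\PP[N\ge k]\sim CK^ky^{a+1}e^{-\tau y^2}$. Finally, $\tau y^2=LP_k^2$ and $P_k=((2k-3)(\kappa-4)+8)/(4\sqrt\kappa)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor::four}]
Take $k=\lceil2t/(\kappa-4)\rceil$ in~\eqref{eqn::M}, so that $4P_0k\to t$. Set $S(P)=\sin(\pi bP)/\sin(\pi P/b)$. Then $\hat T=S(P_0\pm P)/(S(2P_0)S(0))$. For $P\notin\Z\setminus\{0\}$, we have $\log S(P)=-2\pi P_0P\cot\pi P+O(P_0^2)$, locally uniformly. Hence $\hat T^k\to e^{t(1-\pi P\cot\pi P)}$.

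On the contour, we may take $\Im P\ge c$. The identity
\[
S(P)=e^{2\pi\ii P_0P}\,\frac{1-e^{2\pi\ii bP}}{1-e^{2\pi\ii P/b}}
\]
gives $|\hat T|\le\exp(-4\pi P_0\Im P+CP_0)$ there, and thus $|\hat T|^k\le Ce^{-c\Im P}$. Uniformly as $\kappa\downarrow4$, the function $\rho$ grows at most polynomially on the contour, by Barnes' expansion. The blocks are bounded and converge, by Lemma~\ref{lem::block}. So dominated convergence applies.

At $b=1$, we have $\Gamma_1(z)=(2\pi)^{(z-1)/2}/\mathsf G(z)$. Using $\mathsf G(z+1)=\Gamma(z)\mathsf G(z)$ and the reflection formula, we find
\[
\rho=16^\lambda\,\Gamma(\pm P)\,\frac{\mathsf G(1\pm P)^3\,\mathsf G(2\pm P)}{\mathsf G(2\pm2P)}=-16^\lambda\,\frac{\pi\cot\pi P}{P}\,\frac{\mathsf G(1\pm P)^4}{\mathsf G(1\pm2P)} .\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop::FK}}\label{sec::FK}
In this section $q=2$ and $\kappa=16/3$. We use three convergence results, in which curves are compared after mapping the discrete domains conformally onto a fixed domain.
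\begin{itemize}
\item[(C1)] In Dobrushin domains converging in the Carath\'eodory sense, the interface converges to $\SLE_\kappa$~\cite{CDHKS14}.
\item[(C2)] In wired domains converging in the Carath\'eodory sense, the exploration path which follows the loops touching a boundary arc converges to $\SLE_\kappa(\kappa-6)$, with force point on the side of this arc~\cite{KS19,KS16}.
\item[(C3)] With alternating boundary conditions, and conditionally on $N^\delta\ge1$, the two interfaces converge to global 2-$\SLE_\kappa$~\cite[Proposition~1.4]{BPW21}.
\end{itemize}
We also use the strong RSW estimate~\cite[Theorem~1.2]{DMT21}: a discrete quad of bounded extremal distance is crossed with probability bounded below, uniformly in its shape and in the boundary conditions. By duality, the same holds for dual crossings.

We first describe one step of the discrete exploration. By Menger's theorem and planar duality, the maximal flow is the least number of open edges crossed by a dual path from the left side to the right side. Edges of a wired left or right side are not counted. Let $\mathcal K$ be the set of faces that can be reached from the left side without crossing an open edge. There are two cases.
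\begin{itemize}
\item If $\mathcal K$ reaches the right side, then the flow is zero.
\item Suppose $\mathcal K$ does not meet the right side, even at a vertex. Let $\Omega'$ be the component of the other faces along the right side. The edges between $\mathcal K$ and $\Omega'$ are open, and they form a path $\Gamma$ from the bottom to the top. Every dual path from left to right crosses $\Gamma$, and every edge of $\Gamma$ can be reached at no cost. Therefore
\begin{equation}\label{eqn::flow}
\text{flow in the original quad}=1+\text{flow in $\Omega'$},
\end{equation}
where $\Omega'$ has left side $\Gamma$. Given $\mathcal K$, the configuration in $\Omega'$ is an FK-Ising model in which $\Gamma$, the top and the bottom are wired together. The condition on the right side is unchanged.
\end{itemize}
The boundary of $\mathcal K$ is traced by the curve in (C1), (C2) or (C3), according to the boundary conditions.

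\begin{lemma}\label{lem::onestep}
In each of the settings (C1)--(C3), the discrete curve can be coupled with its limit $\eta$ so that the following holds with probability tending to one. If $\eta$ hits the right side, then the first case above occurs. Otherwise the second case occurs, and the quad $\Omega'$ converges to the remaining quad of $\eta$ in the Carath\'eodory sense.
\end{lemma}
\begin{proof}
Couple the curves so that they converge almost surely, in the fixed domain. If $\eta$ avoids a closed boundary arc, then so does the discrete curve for small $\delta$.

Conversely, fix a wired arc in the bottom, right or top side. Stop the discrete curve when it first comes within distance $\eps$ of this arc. Between the scales $\eps$ and $\sqrt\eps$ around the tip, there are $c\log(1/\eps)$ disjoint quads of bounded extremal distance that join the dual side of the curve to the wired boundary. By the RSW estimate, one of them has a dual crossing, except with probability $O(\eps^c)$. In that case, $\mathcal K$ reaches the boundary within distance $\sqrt\eps$ of the tip. In setting (C3), we apply this under the unconditioned measure, which is allowed because $\PP[N^\delta\ge1]$ is bounded below.

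The curve $\eta$ almost surely avoids any fixed boundary point other than its endpoints. Hence, with probability tending to one, the discrete curve reaches each fixed arc that $\eta$ hits. Applied to the right side, this gives the dichotomy; in setting (C3) neither curve hits that side. Applied to a countable family of arcs in the bottom and the top, it shows that the endpoints of $\Gamma$ converge to $B$ and $U$. Together with the uniform convergence of the curves, this gives the Carath\'eodory convergence of the marked domains.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop::FK}]
We show by induction on $k$ that $\PP[M^\delta\ge k]\to\sT^k1(\tau)$ for every sequence of wired quads converging, in the Carath\'eodory sense, to a quad of width $\tau$. This is trivial for $k=0$. For the induction step, use (C2) and Lemma~\ref{lem::onestep}. By~\eqref{eqn::flow}, we may apply the induction hypothesis to the quads $\Omega'$, and we conclude by dominated convergence.

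For alternating boundary conditions, condition on $N^\delta\ge1$ and explore from the left. By (C3) and Lemma~\ref{lem::onestep}, the quad $\Omega'$ converges to the remaining quad of $\eta_1$. It has three wired sides and a free right side, so it is a Dobrushin domain. Now explore it from the right, using (C1) and the mirror image of Lemma~\ref{lem::onestep}. With probability tending to one, we have the following alternative.
\begin{itemize}
\item If $\eta_2$ hits $\eta_1$, then the flow in $\Omega'$ is zero, and $N^\delta=1$.
\item Otherwise, applying~\eqref{eqn::flow} twice shows that $N^\delta$ equals $2$ plus the flow in a wired quad. This quad converges to the quad between $\eta_1$ and $\eta_2$.
\end{itemize}
By the first part of the proof, the conditional law of $N^\delta$ converges to the law of $N$. Theorem~\ref{thm::main} completes the proof.
\end{proof}

\end{document}
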